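\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{{\it q.e.d}}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\Gamma}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
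\newcommand{\End}{\mathcal End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ins}{ins}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\pardeg}{pardeg}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Fl}{Fl}

\begin{document}

\title[Parabolic bundles on surfaces]{Parabolic bundles on algebraic surfaces: the range of existence and irreducibility, and the Donaldson--Uhlenbeck boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the moduli spaces of $\mu$--stable parabolic bundles of any rank on a surface with a normal crossing divisor, letting the second Chern class, the degrees of the flags and the weights vary at the same time. The spaces are empty outside one translate of an explicit cone of invariants. Throughout another translate they are non--empty, irreducible and normal of the expected dimension, and every ideal bundle occurs in their Donaldson--Uhlenbeck boundary. The infinitely many spaces in between are flat, with integral fibres, over open subsets of finitely many fixed stacks. In particular the number of irreducible components is bounded independently of the Chern classes, the degrees and the weights.
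\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth connected projective surface over $\C$ with an ample divisor $H$, and let $D=\sum D_i$ be a non--zero divisor with simple normal crossings. Parabolic bundles were introduced on curves by Mehta and Seshadri (\cite{MS}), and their moduli in higher dimension are due to Maruyama and Yokogawa (\cite{MY}). On a surface they are the algebraic counterpart of the singular instantons of Kronheimer and Mrowka (\cite{KM1}, \cite{KM2}). For rational weights, Balaji, Dey and Parthasarathi (\cite{BDP}) constructed a Donaldson--Uhlenbeck compactification of the moduli space of $\mu$--stable parabolic bundles. They described it as a subset of a union of strata made of polystable bundles and $0$--cycles. In rank two, under a bound on the weights, they also produced stable bundles with large invariants and a component with smooth points.

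More is known in the absence of a parabolic structure. For $c_2\gg0$ the moduli space is non--empty (see \cite{LQ}), and by the work of Gieseker--Li and O'Grady it is irreducible and generically smooth (\cite{GL1}, \cite{GL2}, \cite{OG}). Lieblich (\cite{Lie}) extended part of this theory to certain orbifolds with isolated stacky points. In these results a single number tends to infinity. A parabolic bundle has several unbounded invariants, namely $c_2$ and the degrees of all the steps of its flags. Nor is it enough to make the second parabolic Chern class large: the moduli space can still be empty, reducible or of excess dimension (Remark \ref{examples}).

Our purpose is to treat the whole range of these invariants. The {\it type} $v$ of a parabolic bundle $E_*$ consists of $\det E$, $c_2(E)$, the ranks and degrees of the flags, and their relative positions at the nodes of $D$. Choosing one step $t_i$ of the flag on each $D_i$ gives an elementary modification $E_t\subset E$. The number which governs the moduli space turns out to be
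\[
\delta(v)=\min_t\Delta(E_t),\qquad \Delta=2rc_2-(r-1)c_1^2 .
\]
By \eqref{Deltat} it is the minimum of finitely many affine functions of $c_2$ and the degrees. For instance, in rank two with trivial determinant and irreducible $D$ it is $\min\{4k,4(k+l)-D^2\}$, where $k$ and $l$ are the instanton and monopole numbers. Write $M^\alpha(v)$ for the moduli space of parabolic bundles of type $v$ which are $\mu$--stable for the weights $\alpha$, and $d(v)$ for its expected dimension.

\begin{theorem}\label{main}
Fix $r\ge2$ and $m\ge2$. There is a constant $C=C(X,D,H,r,m)$ such that the following hold for every type $v$ of rank $r$ and all real weights $\alpha$.
\begin{enumerate}
\item If $\delta(v)<-r^2(D\cdot H)^2/H^2$, then $M^\alpha(v)$ is empty.

\item If $\delta(v)\ge C$, then $M^\alpha(v)$ is non--empty, irreducible, normal and a local complete intersection of dimension $d(v)$. Outside a closed subset of codimension at least $m$ it is smooth and independent of $\alpha$.

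\item If $\delta(v)\ge C$, the stack of all $\mu$--semistable torsion--free parabolic sheaves of type $v$ is also irreducible and normal. Every ideal bundle of type $v$ (Definition \ref{ideal}) is a limit of stable bundles.

\item There is a finite list of types, independent of $v$ and $\alpha$, with the following property. Let $v$ be in neither of the above ranges. After a twist and a shift, forgetting some steps of the flags maps the stack of stable bundles of type $v$, flatly and with integral fibres, onto an explicit (possibly empty) open substack of the stack of quasi--parabolic bundles of a type in the list (Theorem \ref{faces}).
\end{enumerate}
In particular, the number of irreducible components of $M^\alpha(v)$ is bounded in terms of $X,D,H$ and $r$ alone.
\end{theorem}

By (1), the range in (2) and (3) is optimal up to the value of $C$. We do not make $C$ effective; it necessarily depends on $H$ (Remark \ref{polarisation}).

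The strategy is to view a parabolic bundle as a bundle on $X$ glued to a flagged bundle on $D$. We first show that bundles with a {\it prescribed restriction to $D$} have irreducible moduli for large $c_2$. This uses two theorems of O'Grady and adapts the method of adding singular points due to Gieseker and Li (cf.\ \cite[Chapter 9]{HL}). Uniformity in the degrees comes from taking, as the underlying bundle, the $E_t$ of least discriminant. The slopes of the steps of the flags, measured against that of the bundle, are then bounded above, and an estimate on curves shows that very unstable restrictions to $D$ occur only in high codimension. A local study of singularities on the root stack extends the result to sheaves. The facts about flags on curves, which also lead to (4), are proved in the Appendix.

\section{Preliminaries}

Stacks are algebraic and locally of finite type over $\C$, and their dimension counts automorphisms negatively. An object with determinant $\cQ$ comes with an isomorphism of its determinant with $\cQ$. The subscript $0$ on $\End$, $\Hom$ or $\Ext$ denotes the traceless part. We write $K$ for the canonical divisor of $X$ and put $\eta=D\cdot H$. {\it All constants may depend on $X,D,H$ and $r$; any further dependence is indicated.}

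\subsection{\it Parabolic bundles and their types}
A {\it quasi--parabolic bundle} $E_*$ is a vector bundle $E$ of rank $r$ on $X$ with flags of subbundles
\[
E|_{D_i}=F_i^0\supsetneq F_i^1\supsetneq\dots\supsetneq F_i^{n_i}=0 .
\]
A {\it type} $v$ is a choice of $\cQ=\det E$, of $k=c_2(E)$, of the ranks and degrees of the $F_i^j$, and of the relative position of the two flags at each node of $D$. Let $\cP(v)$ be the stack of quasi--parabolic bundles of type $v$. In families, the pair of flags at a node is required to factor through the orbit given by the relative position. Let $\End E_*\subset\End E$ be the sheaf of endomorphisms preserving the flags. The number $d(v)=-\chi(\End_0E_*)$ depends only on $v$ (see \eqref{dv}).

{\it Weights} are real numbers $0\le\alpha_{i,0}<\dots<\alpha_{i,n_i-1}<1$. A saturated subsheaf $G\subset E$ inherits a filtration at the generic point of $D_i$. If its graded pieces have ranks $g_{ij}$, we put
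\[
\pardeg G=c_1(G)\cdot H+\sum_i(D_i\cdot H)\sum_j\alpha_{ij}g_{ij}.
\]
The slope $\pardeg/\rk$ defines $\mu$--stability and $\mu$--semistability for the weights $\alpha$, which we call $\alpha$--(semi)stability. The $\alpha$--stable bundles form an open substack of $\cP(v)$, which is a $\mu_r$--gerbe over $M^\alpha(v)$. Note that
\begin{equation}\label{slopes}
\mu(G)\le\pardeg G/\rk G\le\mu(G)+\eta ,
\end{equation}
and likewise for torsion--free quotients.

For a bundle $V$ on a smooth curve and a subsheaf $F\subset V$, the {\it depth} of $F$ and the {\it instability} of $V$ are
\[
\sigma(F)=\mu(V)\rk F-\deg F,\qquad \ins(V)=\max_{F\subset V}\,(-\sigma(F))\ge0 .
\]
For $t=(t_i)$ with $0\le t_i<n_i$, let $E_t$ be the kernel of $E\to\bigoplus_i E|_{D_i}/F_i^{t_i}$. Put $\rho_i=r-\rk F_i^{t_i}$. The cokernel of this map is supported at the nodes, and its length $m_p$ at $p\in D_i\cap D_{i'}$ is determined by the relative position. Taking Chern characters gives
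\begin{equation}\label{Deltat}
\Delta(E_t)=\Delta(E)+\sum_i\bigl(2r\sigma(F_i^{t_i})-\rho_i(r-\rho_i)D_i^2\bigr)+2\sum_p(\rho_i\rho_{i'}-rm_p).
\end{equation}
We define $\delta(v)$ as the minimum over $t$ of the right hand side.

\subsection{\it The root stack}\label{root}
Let $\pi:\cX\to X$ be the stack obtained by extracting an $n_i$--th root $\cD_i$ of each $D_i$. The formula $E_t=\pi_*\cE(-\sum t_i\cD_i)$ identifies quasi--parabolic bundles with those vector bundles $\cE$ on $\cX$ in which every character of $\mu_{n_i}$ occurs along $\cD_i$, and $\pi_*\End\,\cE=\End E_*$ (\cite{Bi}, \cite{Bo}, \cite{BV}). The relative position at a node corresponds to the representation of $\mu_{n_i}\times\mu_{n_{i'}}$ on the fibre.

A {\it parabolic sheaf of type $v$} is a torsion--free sheaf $\cE$ on $\cX$ which has the determinant of a bundle of type $v$ and is numerically equivalent to such a bundle for the Euler pairing. It has projective dimension at most one, and $\cE^{**}$ is a quasi--parabolic bundle, in general of another type. We call $\cE$ $\alpha$--(semi)stable if $\cE^{**}$ is. The {\it colength} of $\cE$ is the length of $\cE^{**}/\cE$.

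A versal deformation of $\cE$ with fixed determinant is cut out in the germ of $\Ext^1(\cE,\cE)_0$ by $\dim\Ext^2(\cE,\cE)_0$ equations. Hence the stack of parabolic sheaves of type $v$ has dimension at least $d(v)$ everywhere, and it is a local complete intersection where equality holds.

\subsection{\it Twists and shifts}\label{shifts}
A {\it twist} is the tensor product with a line bundle from $X$. A {\it shift} is the tensor product with some $\cO(-\sum t_i\cD_i)$; it replaces the underlying bundle $E$ by $E_t$. These operations preserve $\End E_*$ and $\delta$. A shift takes $\alpha$--(semi)stability to $\alpha'$--(semi)stability, where $\alpha'_{ij}=\alpha_{i,j+t_i}-\alpha_{i,t_i}$ and $\alpha_{i,j+n_i}=\alpha_{ij}+1$, because all parabolic slopes change by the same constant.

A torsion--free sheaf $E$ on $X$ is {\it $b$--bounded} if its Harder--Narasimhan slopes lie within $b$ of $\mu(E)$. Let $\cP_b(v)\subset\cT_b(v)$ be the stacks of bundles, resp.\ parabolic sheaves, of type $v$ whose underlying sheaf $\pi_*\cE$ is $b$--bounded. They are of finite type. Since $E(-D)\subset E_t\subset E$, a shift increases $b$ by at most $\eta$.

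Fix representatives of the finite group $\operatorname{Pic}X/r\operatorname{Pic}X$. We call $v$ {\it normalised} if $\cQ$ is one of them and $\delta(v)=\Delta(E)$. Every type can be normalised by a shift and a twist. Applying \eqref{Deltat} with a single non--zero $t_i$, we get a constant $c_0\ge0$ such that
\begin{equation}\label{depth}
\sigma(F_i^j)\ge-c_0\quad\text{for all $i,j$ and all normalised types.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $E_*$ be $\alpha$--semistable. By \eqref{slopes}, $E$ is $\eta$--bounded. Let its Harder--Narasimhan factors have ranks $r_a$ and slopes $\mu_a$. Bogomolov's inequality for the factors and the Hodge index theorem give
\[
H^2\Delta(E)\ge-\sum_{a<b}r_ar_b(\mu_a-\mu_b)^2=-r\sum_ar_a(\mu_a-\mu(E))^2\ge-r^2\eta^2 .
\]
After a shift, the same applies to every $E_t$.
\end{proof}

\subsection{\it Results on ordinary sheaves}
Fix $\cQ$. Let $\cS_b(k)$ be the stack of $b$--bounded torsion--free sheaves on $X$ of rank $r$, determinant $\cQ$ and $c_2=k$. Let $\cM(k)$ be the open substack of $\mu$--stable sheaves, and put $d(k)=\Delta-(r^2-1)\chi(\cO_X)$. We use the following facts.

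\begin{enumerate}
\item[(A)] There is a constant $\beta(b)$ which bounds $\dim\Hom(E,E'(K+D))$ for all $b$--bounded $E,E'$ of rank at most $r$ with $|\mu(E)-\mu(E')|\le b$. This follows from the tensor product theorem and the Le Potier--Simpson estimate (\cite[3.1.4, 3.3.1]{HL}). In particular the local dimension of $\cS_b(k)$ lies between $d(k)$ and $d(k)+\beta(b)$.

\item[(B)] The scheme of length $\ell$ quotients of a rank $r$ bundle is irreducible of dimension $(r+1)\ell$. The quotients supported at a given point form a subset of dimension $r\ell-1$ (\cite{EL}).

\item[(C)] In a flat family of torsion--free sheaves of rank $r$ with irreducible base, each component of the locus of sheaves which are not locally free has codimension at most $r-1$. For the locus of sheaves which are singular at a given point the bound is $r+1$. Both follow from a local presentation by an $(s+r)\times s$ matrix (cf.\ \cite[\S9.2]{HL}).

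\item[(D)] (O'Grady, \cite[Theorems A and B]{OG}.) There is $\varepsilon>0$ such that for $k\gg0$ the following hold in the Gieseker moduli space. Every closed subvariety of dimension greater than $(1-\varepsilon)d(k)$ contains the point of a sheaf which is not locally free. The locus where $\Hom(E,E(K+D))_0\ne0$ has dimension at most $(1-\varepsilon)d(k)$.
\end{enumerate}

\section{Towards irreducibility}

The determinant $\cQ$ is fixed in this section, and no flags appear.

\subsection{\it Good sheaves}
\begin{definition}
A torsion--free sheaf $E$ is {\it good} if $\Hom(E,E(K+D))_0=0$ and $\mu(G)<\mu(E)-\eta$ for all $G\subset E$ with $0<\rk G<r$. Good sheaves form an open substack $\cG(k)\subset\cM(k)$.
\end{definition}

\begin{lemma}\label{good}
Given $b$ and $m$, the complement of $\cG(k)$ in $\cS_b(k)$ has dimension at most $d(k)-m$ for $k\gg0$.
\end{lemma}

\begin{proof}
By (D) it is enough to count the extensions $0\to E'\to E\to E''\to0$ of torsion--free sheaves of positive ranks $r',r''$ with $\mu(E')\ge\mu(E)-\eta$. All Harder--Narasimhan slopes of $E'$ and $E''$ are at a bounded distance from $\mu(E)$, so (A) bounds all the groups $\Ext^2$ between them. The stack of such extensions therefore has dimension at most
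\[
-\chi(E',E')-\chi(E'',E'')-\chi(E'',E')+O(1)=d(k)+\chi(E',E'')+O(1).
\]
With $\xi=c_1(E'')/r''-c_1(E')/r'$ we have
\begin{gather*}
-\frac{\chi(E',E'')}{r'r''}=\frac{\Delta(E')}{2r'^2}+\frac{\Delta(E'')}{2r''^2}-\frac{\xi^2}2+\frac{\xi\cdot K}2-\chi(\cO_X),\\
\frac{\Delta(E)}r=\frac{\Delta(E')}{r'}+\frac{\Delta(E'')}{r''}-\frac{r'r''}r\,\xi^2 .
\end{gather*}
The discriminants of $E'$ and $E''$ are bounded below, as in the proof of Theorem \ref{main}(1). Since $\xi\cdot H$ is bounded, the Hodge index theorem bounds $-\xi^2$ below and gives $\xi\cdot K=O(1+|\xi^2|^{1/2})$. Hence $\chi(E',E'')\to-\infty$ uniformly as $k\to\infty$.
\end{proof}

\subsection{\it Double duals}
The {\it excess} of a constructible set $Z\subset\cM(k)$ is $\ex Z=\dim Z-d(k)$. It is at most $\beta(0)$. Suppose that $Z$ is irreducible and that its general member has colength $\ell\ge1$ in its double dual. After shrinking $Z$, the double duals form a flat family and sweep out an irreducible constructible set $Y\subset\cM(k-\ell)$. Since $d(k-\ell)=d(k)-2r\ell$, (B) gives
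\begin{equation}\label{ex1}
\ex Y\ge\ex Z+(r-1)\ell .
\end{equation}
We can also take the double dual only at a fixed point $x$, leaving the sheaf unchanged elsewhere. If $\ell\ge1$ is the colength at $x$, we then get
\begin{equation}\label{ex2}
\ex Y\ge\ex Z+r\ell+1 .
\end{equation}
In both cases a lower bound for $\ex Z$ bounds $\ell$. Given such a bound, Lemma \ref{good} shows that the general member of $Y$ is good for $k\gg0$.

\begin{lemma}\label{point}
Fix $x\in X$ and $m\in\mathbb Z$. For $k\gg0$, every irreducible closed subset $Z\subset\cM(k)$ with $\ex Z\ge-m$ contains a sheaf which is not locally free at $x$.
\end{lemma}

\begin{proof}
We use induction on $m$, the statement being empty for $m<-\beta(0)$. The closure $\overline Z$ of $Z$ in the stack of Gieseker semistable sheaves has closed image in the moduli space, and it contains the polystable representative of every point of that image. By (D), one of these representatives is not locally free. By (C) and Lemma \ref{good}, the general such sheaf in $\overline Z$ is $\mu$--stable. So $Z$ contains an irreducible closed set $Z'$ of sheaves which are not locally free, with $\ex Z'\ge-m-r+1$. Its set $Y$ of double duals satisfies $\ex Y\ge-m+(r-1)(\ell-1)$, and $\ell$ is bounded.

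If $\ex Y\le-m$, then $\ell=1$ and the general fibre of $Z'\dashrightarrow Y$ has dimension $r+1$. Thus, for general $G\in Y$, the set $Z'$ contains the kernels of all length one quotients of $G$. Some of these are singular at $x$.

If $\ex Y>-m$, then by induction the closure of $Y$ in $\cM(k-\ell)$ contains a sheaf $G$ which is singular at $x$. Write $G$ as the limit of a one--parameter family $G_s$ in $Y$. After a finite base change, $G_s=F_s^{**}$ for a family $F_s$ in $Z'$. By properness of the Quot scheme, $F_s$ has a limit $F\subset G$ of finite colength. It is $\mu$--stable, so it lies in $Z$. If it were locally free at $x$ it would equal $G$ near $x$, which is impossible.
\end{proof}

\subsection{\it Bundles with prescribed restriction to $D$}
Let $\Bun_D$ be the smooth stack of rank $r$ bundles on $D$ with determinant $\cQ|_D$. For $V\in\Bun_D$, let $\Phi(V,k)$ be the stack of sheaves $E\in\cG(k)$ together with an isomorphism $E|_D\simeq V$ respecting determinants, which we call a {\it framing}.

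\begin{theorem}\label{framed}
Let $\cB\subset\Bun_D$ be an open substack of finite type. For $k\gg0$, depending only on $\cB$, restriction to $D$ is a smooth morphism on the stack of good bundles, and all its fibres over $\cB$ are non--empty and irreducible.
\end{theorem}

\begin{proof}
{\it Step 1: smoothness.} Restriction defines a morphism from $\cM(k)$ to the stack of coherent sheaves on $D$ of finite projective dimension with determinant $\cQ|_D$. If $E$ is good, then $\Ext^2(E,E)_0=\Ext^2(E,E(-D))_0=0$ by Serre duality. So $\cG(k)$ is smooth and the differential $\Ext^1(E,E)_0\to\Ext^1(E,E|_D)_0$ is onto. Thus the morphism is smooth on $\cG(k)$ (cf.\ \cite[Lemma 4]{Wa}).

Let $V\in\cB$, and let $T$ be the closure of the point $V$ in the target. Its codimension $a=h^1(\End_0V)$ is bounded on $\cB$. The locus $\cR(k)\subset\cG(k)$ where $E|_D\simeq V$ is smooth of pure excess $-a$, and it is dense in the preimage of $T$ in $\cG(k)$. The stack $\Phi(V,k)$ is a torsor over $\cR(k)$. It is therefore smooth, and each of its components maps onto a component of $\cR(k)$.

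For $k\gg0$, uniformly on $\cB$, bundles are dense in $\cR(k)$. Otherwise \eqref{ex1} would give a subset of $\cR(k-\ell)$ of excess greater than $-a$.

{\it Step 2: adding a point.} Let $G\in\Phi(V,k-1)$, let $y\notin D$ be a point where $G$ is locally free, and let $F$ be the kernel of a surjection $G\to\C_y$. Any homomorphism $F\to F(K+D)$ extends to $G\to G(K+D)$, so $F$ is good. It inherits the framing. Over a component of $\Phi(V,k-1)$ these choices form an irreducible family, so we get a map
\[
\tau:\pi_0\Phi(V,k-1)\longrightarrow\pi_0\Phi(V,k).
\]
We claim that $\tau$ is onto for $k\ge k_0$, where $k_0$ depends only on $\cB$.

Fix $x\notin D$. Let $Z^\circ$ be a component of $\cR(k)$ and $Z$ its closure in $\cM(k)$. By Lemma \ref{point} and (C), $Z$ contains an irreducible set of sheaves singular at $x$, of excess at least $-a-r-1$. Take their double duals at $x$. By \eqref{ex2} the resulting set $Y$ has $\ex Y\ge-a+r(\ell-1)$, and its general member is good. The operation does not change the restriction to $D$, so $Y$ lies over $T$. By Step 1 we must have $\ell=1$, and the general $G\in Y$ lies in $\cR(k-1)$. The corresponding $F\in Z$ then lies in $Z\cap\cR(k)=Z^\circ$. Every framing of $F$ comes from one of $G$, and the claim follows. We take $k_0$ large enough for the density in Step 1 as well.

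{\it Step 3: any two components merge.} Choose $n\gg0$ and put $\cA=\cO_X(-nH)^{r-1}$ and $L=\cQ((r-1)nH)$. Since $D$ is a curve, $r-1$ general sections of $V(nH)$ are everywhere independent. They give an exact sequence, compatible with determinants,
\begin{equation}\label{onD}
0\to\cA|_D\to V\to L|_D\to0 .
\end{equation}
Let $E,E'\in\Phi(V,k_0)$ be bundles. We may assume that $E(nH-D)$ and $E'(nH-D)$ are globally generated with vanishing $H^1$. By Bertini's theorem, general lifts of the sections give sequences
\[
0\to\cA\to E\to L\otimes I_S\to0,\qquad0\to\cA\to E'\to L\otimes I_{S'}\to0
\]
which restrict to \eqref{onD}. Here $S$ and $S'$ are disjoint reduced finite subsets of $X\setminus D$. They have the same cardinality $s$, since $c_2(E)=c_2(E')$.

Let $F\subset E$ and $F'\subset E'$ be the preimages of $L\otimes I_{S\cup S'}$. They lie in the components $\tau^s[E]$ and $\tau^s[E']$. The affine line joining their classes in $\Ext^1(L\otimes I_{S\cup S'},\cA)$ gives a flat family of torsion--free sheaves. Its restriction to $D$ is isomorphic to the constant extension \eqref{onD}. At the two ends, such an isomorphism differs from the given framings by elements of the vector space $\Hom(L|_D,\cA|_D)$. We correct it by interpolating linearly between these two elements. As goodness is open, $\tau^s[E]=\tau^s[E']$.

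The stack $\Phi(V,k_0)$ has finitely many components. With Step 2, it follows that $\Phi(V,k)$ has at most one component once $k$ is large in terms of $V$.

{\it Step 4: existence.} If $S\subset X\setminus D$ consists of many general points, then $\Ext^2(L\otimes I_S,\cA(-D))=0$ by Serre duality. So \eqref{onD} lifts to an extension of $L\otimes I_S$ by $\cA$, which is $b$--bounded for some $b$. Its subsheaves of finite colength, modified away from $D$, show that the locus in $\cS_b(k)$ with restriction $V$ is non--empty for all large $k$. This locus is locally defined by $a$ equations, so it has dimension at least $d(k)-a$. By Lemma \ref{good} it meets $\cG(k)$ once $k$ is large in terms of $V$.

{\it Step 5: uniformity.} For $k\ge k_0$, let $\cB_k\subset\cB$ be the set of $V$ for which $\Phi(V,k)$ is non--empty and irreducible. These sets are constructible. They increase with $k$ by Step 2, and they cover $\cB(\C)$ by Steps 3 and 4. As $\C$ is uncountable, one of them contains the generic point of any given irreducible closed subset of $\cB$. Noetherian induction now gives $\cB_k=\cB$ for $k\gg0$.
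\end{proof}

\section{Existence and irreducibility}

Call a quasi--parabolic bundle {\it regular} if $H^2(\End_0E_*)=0$ and it is $\alpha$--stable for every $\alpha$. This notion is invariant under twists and shifts. If the underlying bundle $E$ is good, then $E_*$ is regular. Indeed, stability follows from \eqref{slopes}, and the inclusion $\End_0E(-D)\subset\End_0E_*$ induces a surjection
\begin{equation}\label{H2}
H^2(\End_0E(-D))\twoheadrightarrow H^2(\End_0E_*).
\end{equation}

\begin{theorem}\label{bundles}
Given $b\ge0$ and $m\ge1$, there is $C_1(b,m)$ with the following property. If $\delta(v)\ge C_1(b,m)$, then $\cP_b(v)$ contains a non--empty smooth irreducible open substack $\cU$ of dimension $d(v)$, consisting of regular bundles, whose complement has dimension at most $d(v)-m$.
\end{theorem}

\begin{proof}
The bundles in $\cU$ will have a good underlying bundle after normalisation. All their modifications $E_t$ are then $\mu$--stable, hence $0$--bounded. So, replacing $b$ by $b+\eta$, we may assume that $v$ is normalised. Only finitely many $\cQ$ occur, and $k\to\infty$ with $\delta(v)$.

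Let $\cF(v)$ be the stack of bundles $V\in\Bun_D$ with flags on the $D_i$ having the ranks, degrees and relative positions prescribed by $v$. Then $\cP_b(v)$ is the fibre product over $\Bun_D$ of $\cF(v)$ and the stack of bundles in $\cS_b(k)$. The stack $\cF(v)$ maps to the product of the stacks of flagged bundles with fixed determinant on the $D_i$, which are smooth and irreducible (\S\ref{flagstack}). This map is a locally trivial fibration. Its fibre consists of the gluings at the nodes, and is a product of double cosets of parabolic subgroups of $SL_r$. Hence $\cF(v)$ is non--empty, smooth and irreducible. Its dimension is $-\chi(\mathfrak p)$, where $\mathfrak p\subset\End_0V$ is the sheaf of endomorphisms preserving the flags. Since $\End_0E_*/\End_0E(-D)=\mathfrak p$, we have
\begin{equation}\label{dv}
d(v)=\dim\cF(v)-\chi(\End_0E(-D))=d(k)+\dim\cF(v)+\chi(\End_0V).
\end{equation}

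Let $\cB\subset\Bun_D$ be the open substack of finite type where $\ins(V|_{D_i})\le N$ for all $i$, with
\[
N=m+\beta(b)+c_0+r^2 .
\]
Note that $N$ is independent of $k$ and of the degrees of the flags. We discard two loci.

{\it Bundles with $E|_D\notin\cB$.} By \eqref{depth} and Lemma \ref{curve}, the part of $\cF(v)$ which does not lie over $\cB$ has codimension at least $m+\beta(b)$. The fibres of $\cP_b(v)\to\cF(v)$ are stacks of framed bundles, whose deformations are governed by $\End_0E(-D)$. By (A) they have dimension at most $-\chi(\End_0E(-D))+\beta(b)$. By \eqref{dv}, this locus has dimension at most $d(v)-m$.

{\it Bundles with $V=E|_D\in\cB$ and $E$ not good.} The scheme of flags of the given type on $V$, divided by the automorphisms of $V$ of determinant one, is a locally closed substack of $\cF(v)$. So this scheme has dimension at most
\[
\dim\cF(v)+h^0(\End_0V)=d(v)-d(k)+h^1(\End_0V).
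\]
The last term is bounded on $\cB$. By Lemma \ref{good}, this locus too has dimension at most $d(v)-m$ once $k$ is large in terms of $b$ and $m$.

What remains is an open substack $\cU$ of regular bundles. By Theorem \ref{framed}, for $k\gg0$ it is smooth, with non--empty irreducible fibres, over the part of $\cF(v)$ lying over $\cB$. That part is a dense open substack of $\cF(v)$. Hence $\cU$ is non--empty, smooth and irreducible. Its dimension is $d(v)$ because the obstruction spaces vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
The $\alpha$--stable locus is open in $\cP_\eta(v)$ and contains $\cU$. Each of its components has dimension at least $d(v)$ and therefore meets $\cU$. So it is irreducible of dimension $d(v)$, and hence a local complete intersection. It is smooth outside codimension $m\ge2$, so it is normal by Serre's criterion. These properties descend to $M^\alpha(v)$.
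\end{proof}

\section{The Donaldson--Uhlenbeck boundary}

We must show that singular parabolic sheaves form no further components. Fact (B) is not available at the stacky points, in particular at the nodes of $D$. We estimate instead the codimension of a singularity among its local deformations.

\subsection{\it Singularities of parabolic sheaves}
Near a point $x\in X$, the root stack is the quotient of a germ $(\C^2,0)$ by a diagonal group $\G$, which is trivial, $\mu_{n_i}$ or $\mu_{n_i}\times\mu_{n_{i'}}$. Let $R=\C\{u_1,u_2\}$, with maximal ideal $\mathfrak m$. A parabolic sheaf $\cE$ of type $v$ has a minimal equivariant resolution
\[
0\to A\otimes R\xrightarrow{\ \varphi\ }B\otimes R\to\cE_x\to0 ,
\]
where $A,B$ are representations of $\G$. The class $[B]-[A]$ is computed by the Euler pairing with the simple sheaves at $x$. Therefore
\[
B\simeq A\oplus W,
\]
where $W$ is the fibre at $x$ of a bundle of type $v$. As $n_i\le r$, only finitely many pairs $(\G,W)$ occur. By local duality, the colength $\ell_x$ of $\cE$ at $x$ is the length of $\Ext^1_R(\cE_x,R)=\coker\varphi^{T}$.

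Let $M$ be the space of all equivariant maps $A\otimes R\to B\otimes R$, and $M_n$ the subspace of those with entries in $\mathfrak m^n$. By Nakayama's lemma, a finite $R$--module has length at least $n$ if and only if its reduction modulo $\mathfrak m^n$ does. So the condition that $\coker\varphi^T$ have length at least $n$ defines a closed subset $J_n\subset M/M_n$. Let $\gamma_n(A)$ be its codimension. The next lemma is an equivariant form of Tougeron's principle that finite determinacy holds in general (\cite{To}).

\begin{lemma}\label{jets}
For fixed $\G$, $W$ and $A\neq0$, we have $\gamma_n(A)\to\infty$.
\end{lemma}

\begin{proof}
The set $J_{n+1}$ lies over $J_n$, so $\gamma_n$ is non--decreasing. Suppose that it is constant for $n\ge n_0$. For such $n$, every component of $J_n$ of least codimension is the full preimage of a component of $J_{n_0}$. There are finitely many of the latter, so the preimage in $M$ of one of them lies over every $J_n$. Hence there is a polynomial matrix $\varphi$ such that $\coker(\varphi+\psi)^T$ has infinite length for all $\psi\in M_{n_0}$.

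The polynomial matrices in $M_{n_0}$ form a finite $\C[u_1,u_2]^\G$--module. Let $M'$ be the linear span of a finite set of generators. At each $y\in\C^2\setminus0$, with stabiliser $\G_y$, evaluation maps $M'$ onto $\Hom_{\G_y}(A,A\oplus W)$. In this space the non--injective maps have positive codimension, and off the two axes they have codimension $r+1\ge3$. So for general $\psi\in M'$ the matrix $\varphi+\psi$ drops rank at only finitely many points. This is a contradiction.
\end{proof}

\begin{proposition}\label{singular}
There is a function $f(\ell)\ge1$, depending only on $r$ and tending to infinity, with the following property. If $Z\subset\cT_b(v)$ is a constructible set of sheaves of colength $\ell\ge1$ with $h^2(\End_0\cE)\le\beta'$, then
\[
\dim Z\le d(v)+\beta'-f(\ell).
\]
\end{proposition}

\begin{proof}
We may assume that $Z$ is irreducible. Put $s_x=2,1,0$ according as $x$ is off $D$, a smooth point of $D$, or a node. Fix the positions of the singular points $x$ of a general member. This gives $Z_1\subset Z$ with $\dim Z\le\dim Z_1+\sum s_x$. After shrinking, $Z_1$ is a smooth irreducible substack on which the representations $A$ and the colengths $\ell_x$ are constant.

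Let $T\subset\Ext^1(\cE,\cE)_0$ be the tangent space of $Z_1$ at $\cE$. Let $c_x$ be the codimension of its image in $N_x=\Ext^1_R(\cE_x,\cE_x)^\G$. The kernel of $\Ext^1(\cE,\cE)_0\to\bigoplus N_x$ is $H^1(\End_0\cE)$, and $d(v)=-\chi(\End_0\cE)+\sum\dim N_x$. Since $\dim Z_1=\dim T-h^0(\End_0\cE)$, we obtain
\begin{equation}\label{localglobal}
\dim Z\le d(v)+\beta'-\sum_x(c_x-s_x).
\end{equation}

The space $N_x$ is the quotient of $M$ by the tangent space to the orbit of $\varphi$ under the equivariant automorphisms of $A\otimes R$ and $B\otimes R$. On a small analytic chart of $Z_1$, the sheaves are presented near $x$ by a holomorphic family of matrices $\varphi_z$. The derivatives of this family span the image of $T$. All the $\varphi_z$, together with their orbits, lie in $M_1$ and over $J_{\ell_x}$. A holomorphic map from a manifold into a variety has rank at most the dimension of that variety. Applying this in $M/M_1$ and in $M/M_{\ell_x}$ gives
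\[
c_x\ge\dim\Hom_\G(A,A\oplus W)\qquad\text{and}\qquad c_x\ge\gamma_{\ell_x}(A).
\]
The first bound is at least $\dim A$. It is also at least $s_x+1$: off $D$ it is at least $r+1\ge3$, and at a smooth point of $D$ it is at least $2$ because every character occurs in $W$. Hence $c_x-s_x\ge g(\ell_x)$, where
\[
g(n)=\min_{\G,\,W,\,A\ne0}\ \max\{1,\ \dim A-2,\ \gamma_n(A)-2\}.
\]
Only finitely many $A$ have dimension below a given bound, so $g(n)\to\infty$ by Lemma \ref{jets}. Let $f(\ell)$ be the minimum of $\sum g(\ell_x)$ over all partitions $\ell=\sum\ell_x$. A partition of a large number has either many parts or a large part, so $f(\ell)\to\infty$. The proposition follows from \eqref{localglobal}.
\end{proof}

\begin{theorem}\label{sheaves}
Given $b\ge0$ and $m\ge2$, there is $C_2(b,m)$ such that, for $\delta(v)\ge C_2(b,m)$, the stack $\cT_b(v)$ is an irreducible normal local complete intersection of dimension $d(v)$. It is smooth outside codimension $m$, and regular bundles are dense in it.
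\end{theorem}

\begin{proof}
The sheaf $\End_0\cE$ has finite colength in $\End_0\cE^{**}$, so the two have the same $H^2$. By \eqref{H2} and (A), its dimension is at most $\beta(b)$. By Proposition \ref{singular} there is $\ell_0=\ell_0(b,m)$ such that the sheaves of colength greater than $\ell_0$ form a set of dimension at most $d(v)-m$.

Let $\cE$ have colength $\ell\le\ell_0$. Put $Q=\cE^{**}/\cE$, and let $v'$ be the type of $\cE^{**}$. Then $\delta(v')\ge\delta(v)-2r\ell$. The groups $\Ext^i(Q,Q)$, $\Ext^i(\cE^{**},Q)$ and $\Ext^i(Q,\cE^{**})$ have dimensions bounded in terms of $\ell_0$. Hence $|d(v)-d(v')|$ is bounded. So is the dimension of $\Hom(\cE,Q)$, which is the tangent space to the Quot scheme of $\cE^{**}$. Now apply Theorem \ref{bundles} to the types $v'$, with $m$ increased by these two bounds. We conclude that for $\delta(v)\gg0$ the sheaves whose double dual is not regular form a set of dimension at most $d(v)-m$.

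If $\cE^{**}$ is regular, then $H^2(\End_0\cE)=0$. Its quotient $\Ext^2(\cE,\cE)_0$ vanishes too, so $\cT_b(v)$ is smooth at $\cE$. By Proposition \ref{singular} with $\beta'=0$, those of these sheaves which are not locally free form a set of dimension less than $d(v)$. As every component of $\cT_b(v)$ has dimension at least $d(v)$, the substack $\cU$ of Theorem \ref{bundles} is dense. The remaining assertions follow as in the proof of Theorem \ref{main}(2).
\end{proof}

\subsection{\it Points of the boundary}
A {\it coloured cycle} is a finite formal sum, with non--negative integer coefficients, of pairs $(x,\chi)$, where $x\in X$ and $\chi$ is a character of the stabiliser at $x$. The composition factors of a finite length sheaf $Q$ on $\cX$ form a coloured cycle $[Q]$.

\begin{definition}\label{ideal}
An {\it ideal bundle of type $v$} is a pair $(\cE',\zeta)$, where $\cE'$ is an $\alpha$--polystable parabolic bundle and $\zeta=[Q]$ for some finite length quotient $\cE'\to Q$ whose kernel has type $v$.
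\end{definition}

An $\alpha$--semistable sheaf $\cE$ of type $v$ gives the ideal bundle $((\gr\cE)^{**},[(\gr\cE)^{**}/\gr\cE])$, where $\gr\cE$ is the graded sheaf of a Jordan--H\"older filtration with torsion--free factors. These are the data used in \cite{BDP} to label the points of the compactification.

\begin{remark}\label{cycles}
Away from the nodes, every coloured cycle is the class of a quotient of $\cE'$. Indeed, let $x$ be a smooth point of $D$, with $\cD_i$ given by $u_1=0$. Each $\chi\otimes R$ is a summand of $\cE'_x$, and its quotient by $(u_1,u_2^n)$ has class $n(x,\chi)$. Points off $D$ are treated in the same way.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}(3)]
The $\alpha$--semistable sheaves form a non--empty open substack of $\cT_\eta(v)$, so the first assertion follows from Theorem \ref{sheaves}. Let $(\cE',[Q])$ be an ideal bundle and $\cE=\ker(\cE'\to Q)$. Then $\cE$ is $\alpha$--semistable of type $v$, with $\cE^{**}=\cE'$ and $[\cE^{**}/\cE]=[Q]$. As regular bundles are dense, $\cE$ is the special member of a flat family over a smooth curve whose other members are $\alpha$--stable bundles.
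\end{proof}

For rational weights, the compactification of \cite{BDP} is the closure of $M^\alpha(v)$ in a projective variety which receives a morphism from a parameter space of semistable sheaves. Thus for $\delta(v)\ge C$ this closure is irreducible and contains the point of every semistable sheaf of type $v$.

\section{The remaining types}

We now consider types for which $\delta(v)$ is bounded while some steps of the flags are very deep. We say that $v$ {\it refines} $u$ if $u$ is obtained from $v$ by forgetting some of the steps $F_i^j$ with $0<j<n_i$. We call these the {\it new} steps.

Let $\alpha$ be weights for $v$, and let $E_*$ have type $u$. To each graded piece $B$ of its flag on $D_i$, the pair $(v,\alpha)$ attaches $\rk B$ weights, counted with multiplicity. For a saturated $G\subset E$, let $g_B$ be the rank of the corresponding graded piece of $G$ at the generic point of $D_i$. Put
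\[
\deg_\alpha^{\min}G=c_1(G)\cdot H+\sum_i(D_i\cdot H)\sum_{B\text{ on }D_i}(\text{sum of the $g_B$ smallest weights of $B$}).
\]
We call $E_*$ {\it weakly $\alpha$--stable} if $\deg^{\min}_\alpha G/\rk G<\deg_\alpha^{\min}E/r$ whenever $0<\rk G<r$. The analogue of \eqref{slopes} shows that $E$ is then $r\eta$--bounded.

\begin{theorem}\label{faces}
For every type $u$ there is a constant $C(u)$ with the following property. Suppose that $v$ refines $u$ and that all new steps have depth at least $C(u)$.
\begin{enumerate}
\item The morphism $\cP_{r\eta}(v)\to\cP_{r\eta}(u)$ is flat and surjective, with integral fibres of dimension $d(v)-d(u)$.
\item For every $\alpha$, the image of the $\alpha$--stable locus is the weakly $\alpha$--stable locus.
\end{enumerate}
In particular, the irreducible components of $M^\alpha(v)$ correspond bijectively to those of the weakly $\alpha$--stable locus, and corresponding components exceed the expected dimension by the same amount.
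\end{theorem}

\begin{proof}
(1) Since $\cP_{r\eta}(u)$ is of finite type, it maps into the open part $\cF'\subset\cF(u)$ where all graded pieces $B$ have $\ins(B)\le N$, for some $N$. A refinement consists of a flag in each $B$. The depth of a new step in $B$ differs from its depth in $E|_{D_i}$ by an amount bounded in terms of $u$.

Let $\Sigma\subset D$ be a finite set containing the nodes, to be chosen in (2). Fix a point of $\cF'$, and let $\Psi$ be the product over all $B$ of the schemes of flags of the prescribed ranks and degrees. Evaluation at the points of $\Sigma$ maps $\Psi$ to a product of flag varieties. If $C(u)$ is large, Proposition \ref{flags} shows that $\Psi$ is a local complete intersection and that all fibres of the evaluation map are integral of the expected dimension. So this map is flat and surjective.

At a node, the pairs of refined flags in the relative position prescribed by $v$ form one orbit under the stabiliser of the pair of old flags. This stabiliser is an intersection of two parabolic subgroups of $GL_r$, hence connected. So the orbit is smooth and irreducible. It follows that the fibres of $\cF(v)\to\cF(u)$ over $\cF'$ are integral and of constant dimension. Moreover, in each fibre the flags can be prescribed arbitrarily at the points of $\Sigma$ which are not nodes. Both stacks are smooth and irreducible, so the morphism is flat over $\cF'$. Base change and \eqref{dv} give (1).

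(2) For any refinement we have $\pardeg G\ge\deg^{\min}_\alpha G$, with equality for $G=E$. So stable bundles have weakly stable images.

Conversely, let $E_*$ be weakly stable. By \eqref{slopes}, only saturated subsheaves with $\mu(G)\ge\mu(E)-\eta$ can destabilise a refinement. By Grothendieck's lemma (\cite[1.7.9]{HL}) they form a bounded family as $E_*$ varies in $\cP_{r\eta}(u)$. Call $y\in D_i$ {\it ordinary} for $G$ if $E/G$ is locally free at $y$ and the fibre $G(y)$ meets the old steps in the same dimensions as at the generic point of $D_i$. By boundedness there is $q=q(u)$ such that, for each $E_*$, the subsheaves $G$ depend on at most $q$ parameters and each has at most $q$ points which are not ordinary. We let $\Sigma$ contain $2q+1$ points of each $D_i$ besides the nodes.

At an ordinary point $y$, the graded pieces of $G(y)$ are subspaces of $B(y)$ of dimension $g_B$. Call a refinement at $y$ {\it transverse} to $G$ if its steps meet these subspaces in the least possible dimension. This is a dense open condition. So, for given $G$ and $i$, the choices of refinements at our $2q+1$ points of $D_i$ which are transverse at no ordinary point have codimension at least $q+1$. Hence there is one choice which, for every $G$ and $i$, is transverse to $G$ at some ordinary point of $D_i$. By (1), some refinement of $E_*$ of type $v$ takes these values. By semicontinuity it is transverse to each $G$ at the generic point of each $D_i$. Thus $\pardeg G=\deg_\alpha^{\min}G$ for all these $G$, and the refinement is $\alpha$--stable.

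The last assertion holds because an open surjection with irreducible fibres induces a bijection on irreducible components.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
Consider the normalised types with $-r^2\eta^2/H^2\le\delta(v)<C$. There are finitely many possibilities for $\cQ$, $k$, the ranks and the relative positions; fix one. By \eqref{depth}, the vector of depths lies in a finite power of
\[
\Lambda=\bigl(\tfrac1r\mathbb Z\cap[-c_0,\infty)\bigr)\cup\{\infty\},
\]
which is compact in the order topology. A point of this power defines a type $u$, obtained by keeping the steps of finite depth. It has an open neighbourhood in which these depths are unchanged and all the others are at least $C(u)$. Finitely many of these neighbourhoods cover, and Theorem \ref{faces} gives (4). The number of components of $M^\alpha(v)$ is then at most one, or at most that of one of finitely many stacks $\cP_{r\eta}(u)$ of finite type.
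\end{proof}

\section{The Kronheimer--Mrowka moduli spaces}

Let $D$ be smooth and connected of genus $g$, and take $r=2$ and $\cQ=\cO_X$. A type with a full flag is a pair $(k,l)$, where $l=-\deg F^1$. Stability depends only on the difference $\lambda\in(0,1)$ of the two weights, which is twice the holonomy parameter of \cite{KM1}. Write $M^\lambda_{k,l}$ for the moduli space. The bundle $E_1$ has determinant $\cO_X(-D)$ and $c_2=k+l$. The expected dimension and the {\it action}, which is the second parabolic Chern class for the weights $\pm\lambda/2$ (\cite{BDP}), are
\[
d=4k+2l-3\chi(\cO_X)+1-g,\qquad\kappa=k+\lambda l-\lambda^2D^2/4 .
\]

\begin{corollary}\label{ranktwo}
There is a constant $C'$ such that the following hold for all $\lambda$. The bounds implicit in (3) and (4) are also independent of $\lambda$.
\begin{enumerate}
\item If $\min(k,k+l)\le-C'$, then $M^\lambda_{k,l}$ is empty.
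\item If $\min(k,k+l)\ge C'$, then $M^\lambda_{k,l}$ is non--empty, irreducible and normal of dimension $d$.
\item For fixed $k$ and $l\gg0$, its components correspond bijectively to those of the stack of rank two bundles with trivial determinant and $c_2=k$ whose invertible subsheaves all have degree less than $\lambda\eta/2$.
\item For fixed $k+l$ and $k\gg0$, the same holds for the stack of bundles with determinant $\cO_X(-D)$ and $c_2=k+l$ whose invertible subsheaves all have degree less than $-\lambda\eta/2$.
\end{enumerate}
These cases cover all but finitely many pairs $(k,l)$.
\end{corollary}

\begin{proof}
Parts (1) and (2) are contained in Theorem \ref{main}. Part (3) is Theorem \ref{faces} for the type $u$ with trivial flag. Part (4) follows in the same way after the shift, which replaces $E$ by $E_1$ and $\lambda$ by $1-\lambda$.
\end{proof}

\subsection{\it Bubbling}
By Remark \ref{cycles}, the cycle of an ideal bundle is here any pair $(Z_0,Z_1)$ of effective $0$--cycles on $X$ which agree off $D$. The polystable bundle has invariants $(k',l')$ given by
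\[
k'=k-\deg Z_0,\qquad k'+l'=k+l-\deg Z_1 .
\]
So the two elementary bubbles on $D$ carry $(k,l)=(1,-1)$ and $(0,1)$, with actions $1-\lambda$ and $\lambda$. Li and Tian (\cite{LT}) have shown that the boundary points of their gauge theoretic compactification are described by data of this form. Theorem \ref{main}(3) says that, in the range of Corollary \ref{ranktwo}(2), all such data occur as algebraic limits of stable bundles.

\subsection{\it Concluding remarks}
\begin{remark}\label{examples}
One cannot replace $\delta$ in Theorem \ref{main} by the action or by the expected dimension. For fixed $k$ both tend to infinity with $l$, and yet the moduli space stays empty if $k\le-C'$.

Now let $k=0$ and $H^1(\cO_X)=0$. The bundle $\cO_X^{2}$ is rigid, so it is an open point, of dimension $-3$, of the stack in Corollary \ref{ranktwo}(3). Hence for all $\lambda$ and all $l\gg0$, the space $M^\lambda_{0,l}$ has a component of dimension $d+3p_g(X)$. On an Enriques surface, $\cO_X(K)^{2}$ is a second open point. So there $M^\lambda_{0,l}$ is reducible for all $l\gg0$.
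\end{remark}

\begin{remark}\label{polarisation}
No bound for non--emptiness can be independent of the polarisation. Let $X=\mathbb P^1\times\mathbb P^1$, let $D$ and $D'$ be fibres of the two rulings, and let $H=D+nD'$. Let $E_*$ be stable, with splitting type $(a,-a)$, $a\ge0$, on the generic curve of $|D'|$.

If $a\ge1$, there is a saturated subsheaf $\cO_X(aD+bD')\subset E$. Stability gives $an+b<n/2$, so $k\ge-2ab>n$. If $a=0$, the trivial subbundle through the flag on the generic curve extends to a saturated subsheaf $\cO_X(bD')$ of both $E$ and $E_1$. Stability gives $b<-\lambda n/2$, so $k+l=c_2(E_1)\ge-b>\lambda n/2$. Thus $M^\lambda_{k,l}$ is empty whenever $\max(k,k+l)\le\lambda n/2$.
\end{remark}

\section{Appendix}

Let $Y$ be a smooth connected projective curve of genus $g$. All bundles in this section have rank at most $r$.

\subsection{\it Instability of flagged bundles}\label{flagstack}
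For filtered coherent sheaves $P=P^0\supset\dots\supset P^n=0$ and $Q$ on $Y$, put
\[
\chi_+(P,Q)=\sum_{j\le l}\chi(\gr^jP,\gr^lQ).
\]
The stack of filtered sheaves $P$ with given ranks and degrees is built from the stacks of the graded pieces by successive extensions. Since $\Ext^2$ vanishes on $Y$, each stage is smooth with irreducible fibres, and the total dimension is $-\chi_+(P,P)$. In particular, the stack $\cF$ of bundles with a flag of subbundles $V=F^0\supsetneq\dots\supsetneq F^n=0$ of given ranks and degrees is non--empty, smooth and irreducible. The same is true with fixed determinant, because the stack of bundles of given rank and determinant is smooth and irreducible.

\begin{lemma}\label{curve}
Suppose that $\sigma(F^j)\ge-c$ for all $j$, where $c\ge0$. Then for $N>0$ the locus in $\cF$ where $\ins(V)\ge N$ has codimension at least $N-c-r^2$. The same holds with fixed determinant.
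\end{lemma}

\begin{proof}
Write $\deg'=\deg-\mu(V)\rk$. Let $W\subset V$ be a subsheaf for which $\deg'W=\ins(V)\ge N$. It is a proper subbundle. Give $W$ and $U=V/W$ the induced filtrations; the graded pieces of $U$ may have torsion. Then $0\to W\to V\to U\to0$ is exact in the abelian category of chains of sheaves $P^0\leftarrow\dots\leftarrow P^{n-1}$.

For a sheaf $G$, let $G_{[j]}$ be the chain equal to $G$ in the places $0,\dots,j$ and zero afterwards. By adjunction, $\Ext^i(G_{[j]},W)=\Ext^i(G,W^j)$. The chain $U$ is a successive extension of the $(\gr^jU)_{[j]}$. So in this category $\Ext^i(U,W)=0$ for $i\ge2$, and the stack of extensions of $U$ by $W$ has dimension $-\chi_+(U,W)$. The triples $(V,F^\bullet,W)$ with given numerical invariants therefore form a stack of dimension at most
\[
-\chi_+(W,W)-\chi_+(U,U)-\chi_+(U,W)=\dim\cF+\chi_+(W,U).
\]
By Riemann--Roch and $g\ge0$,
\[
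-\chi_+(W,U)\ge\sum_l\rk(\gr^lU)\deg'(W/W^{l+1})-\sum_j\rk(\gr^jW)\deg'U^j-r^2 .
\]
Comparing $W$ with $W^{l+1}$ and with $W+F^j$, we see from the maximality of $\deg'W$ that $\deg'(W/W^{l+1})\ge0$ and $\deg'U^j\le0$. So every term of the two sums contributes non--negatively.

Let $l$ be the largest index with $U^l\ne0$. Then $\gr^lU=U^l$ has positive rank and $W^{l+1}=F^{l+1}$. The corresponding term is at least $\deg'W+\sigma(F^{l+1})\ge N-c$. This proves the estimate.

Finally, twisting by $\operatorname{Pic}^0Y$ preserves the locus and permutes the determinants transitively. So the codimension is the same with fixed determinant.
\end{proof}

\subsection{\it Deep flags in a fixed bundle}
Let $\Fl(V)$ be the scheme of flags of subbundles of $V$ with given ranks and degrees. Its expected dimension is $e=\sum_{j<l}\chi(\gr^lV,\gr^jV)=\dim\cF+\chi(V,V)$. Let $\Sigma\subset Y$ be finite, and let $\phi$ be a choice of flag, with the same ranks, in each fibre $V(y)$, $y\in\Sigma$. Let $\Fl(V,\phi)\subset\Fl(V)$ be the subscheme of flags with these values. Put $e(\phi)=e-|\Sigma|w$, where $w$ is the dimension of the flag variety. By deformation theory, $\Fl(V,\phi)$ has dimension at least $e(\phi)$ everywhere, and is a local complete intersection where equality holds.

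Irreducibility theorems of the following kind are due to Popa and Roth (\cite{PR}) for a single subbundle. Harder (\cite{Ha}) and Holla (\cite{Ho}) treated parabolic reductions whose degrees satisfy suitable inequalities. We give a proof of the form that we need, in which only the depths are assumed large and values are prescribed.

\begin{proposition}\label{flags}
Given $N$ and $s$, there is a constant $c(Y,r,N,s)$ with the following property. If $\ins(V)\le N$, $|\Sigma|\le s$ and $\sigma(F^j)\ge c(Y,r,N,s)$ for $0<j<n$, then $\Fl(V,\phi)$ is a non--empty integral local complete intersection of dimension $e(\phi)$.
\end{proposition}

\begin{proof}
Up to twist, the bundles $V$ form a bounded family. We use induction on $n$, the case $n=1$ being trivial. Let $W=F^j$, $0<j<n$, be a step of least depth $\sigma$. For $j<l<n$, the depth of $F^l$ in $W$ is $\sigma(F^l)-\sigma\rk F^l/\rk W\ge\sigma/r$. For $0<l<j$, the depth of $F^l/W$ in $V/W$ is $\sigma(F^l)-\sigma+\sigma\rk(F^l/W)/\rk(V/W)\ge\sigma/r$.

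The stack $\cF$ is smooth over the product of the stacks of flagged bundles $W$ and $V/W$. By Lemma \ref{curve}, the locus in $\cF$ where $\ins(W)$ or $\ins(V/W)$ exceeds $N'$ has codimension at least $N'-r^2$. Since $[\Fl(V)/\operatorname{Aut}V]$ is a locally closed substack of $\cF$, the corresponding locus in $\Fl(V)$ has dimension at most
\[
e+h^1(\End V)-N'+r^2 .
\]
Choose $N'\ge r$, in terms of $Y,r,N,s$ only, so that this is less than $e-sr^2$. Then the open set $\Omega\subset\Fl(V,\phi)$ where $\ins(W)$ and $\ins(V/W)$ are at most $N'$ is dense. For the same reason, the analogous open set $\Omega_1$ is dense in the scheme of subbundles $W$ with the prescribed values $\phi_y^j$.

Let $V'=\ker(V\to\bigoplus_yV(y)/\phi^j_y)$. Suppose that $\sigma$ is large. Then for every bundle $W$ of the given rank and degree with $\ins(W)\le N'$, the bundle $W^*\otimes V(-\Sigma)$ is globally generated with vanishing $H^1$, and so $H^1(W^*\otimes V')=0$. Thus the pairs $(W,W\to V')$ form a vector bundle over a smooth irreducible stack, and $\Omega_1$ is open in it.

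Such $W$ exist: take a sum of line bundles whose degrees differ by at most one. A general map $W\to V$ which sends each $W(y)$ isomorphically onto $\phi^j_y$ is injective on all fibres, because non--injective matrices have codimension at least two. So subbundles with the prescribed values exist. Hence $\Omega_1$ is non--empty, smooth and irreducible, and it has the expected dimension.

The fibres of $\Omega\to\Omega_1$ are products of the schemes of flags in $W$ and in $V/W$ with prescribed values. By induction, applied with $N'$, they are non--empty and integral of the expected dimension when $\sigma$ is large. The expected dimensions add up to $e(\phi)$. Hence $\Fl(V,\phi)$ has dimension $e(\phi)$ and is a local complete intersection. The map $\Omega\to\Omega_1$ is then flat with integral fibres, so $\Omega$ is integral. A Cohen--Macaulay scheme with a dense integral open subscheme is integral.
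\end{proof}

\end{document}
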